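\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{\it Remark\/}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\pf}{\noindent\textbf{Proof}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Scalar maximal and ergodic theorems do not}

\vspace{0.3cm}
{\Large\bf imply their operator-valued versions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a positive approximate identity on the circle whose maximal operator is of weak type $(1,1)$, but which satisfies no operator-valued maximal inequality for any $p<\infty$ and diverges on a projection-valued function. For ergodic averages along an increasing sequence $(a_n)$, we prove that the classical pointwise theorem implies the noncommutative one whenever $a_n=O(n)$. This growth condition cannot be relaxed at all.
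\end{abstract}

\section{Introduction}

Write $\T=\mathbb R/\Z$, and let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Bounded functions from $\T$ to $\M$ are regarded as elements of $L^\infty(\T)\bar\otimes\M$, whose trace is also denoted by $\tau$. A sequence of positive maps $A_n$ is of \emph{weak type} $(p,p)$ if, for every positive $x\in L^p$ and every $\lambda>0$, there is a projection $q$ with
\[
\sup_n\|qA_n(x)q\|\le\lambda,\qquad \tau(1-q)\le (C\|x\|_p/\lambda)^p .
\]
A sequence $y_n$ converges to $y$ \emph{bilaterally almost uniformly} (b.a.u.) if there are projections $q$, of trace arbitrarily close to $1$, with $\|q(y_n-y)q\|\to0$. For scalar functions these notions are the usual weak type maximal inequality and almost everywhere convergence.

Mei \cite{Mei} showed that every arc of $\T$ lies in an atom of comparable length from one of two dyadic filtrations. The Hardy--Littlewood averages are therefore dominated by two martingales, and the noncommutative Doob inequalities \cite{Cu,J} give the operator-valued Hardy--Littlewood inequality \cite{Mei2}. Many other maximal and pointwise theorems have since been extended to von Neumann algebras, each by its own argument; see \cite{JX,HLW}. Recent examples concern kernels with H\"ormander regularity \cite{HWWX}, and ergodic averages along the primes \cite{HW}, polynomials \cite{HLRW} and sparse random sequences \cite{CLZ}. It is natural to ask for a general principle: if positive averages satisfy a maximal inequality or a pointwise theorem for scalar functions, must they do so for operators? The corresponding extension of maximal inequalities to Banach space valued functions is trivial. To our knowledge the operator question has not been answered before.

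We prove that the answer is no, in a strong sense, and we find a sharp condition under which it is yes. There are probability densities on $\T$, with supports shrinking to $0$, whose convolution operators are of weak type $(1,1)$ on scalar functions but of no weak type $(p,p)$, $p<\infty$, on operator-valued functions (Theorem \ref{circle}). If a sequence with $a_n=O(n)$ satisfies the classical pointwise ergodic theorem for bounded functions, then it satisfies the noncommutative one in $L^1(\M)$ (Theorem \ref{positive}). If $a_n/n$ is allowed to grow, however slowly, then the classical theorem can hold in every $L^p$, $p>1$, while the noncommutative one fails for a projection (Theorem \ref{sequence}).

\section{The Main Results}

Denote by $\mathbb M_K$ the $K\times K$ matrices with the normalized trace, and by $\R$ the hyperfinite II$_1$ factor. We say that a sequence of positive elements $y_n\in\M$ \emph{sweeps out} if
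\[
\limsup_n\|qy_nq\|\ge\tau(q)\quad\text{for every projection } q\in\M .
\]
Such a sequence cannot converge b.a.u.\ if $\tau(y_n)\le1/100$ for all $n$. Otherwise there are $q$ and $n_0$ with $\tau(q)>0.9$ and $\|q(y_n-y_{n_0})q\|\le0.1$ for $n\ge n_0$. Then $q'=q\wedge1_{[0,0.1]}(y_{n_0})$ has trace at least $0.8$, while $\|q'y_nq'\|\le0.2$ for $n\ge n_0$.

Sweeping out will come from the following inequality. If $e_1,\dots,e_K$ are nonzero projections with sum $1$, then
\begin{equation}\label{sweep}
\max_k\|qe_kq\|=\max_k\|e_kqe_k\|\ge\max_k\frac{\tau(e_kq)}{\tau(e_k)}\ge\tau(q).
\end{equation}
Both counterexamples are assembled from one finite construction.

\begin{proposition}\label{key}
Let $0<\varepsilon<1$. There exist an integer $K$, strictly positive trigonometric polynomials $\psi_1,\dots,\psi_K$ on $\T$ of integral $1$, a continuous unitary representation $u:\T\to\mathbb M_K$, a projection $x\in\mathbb M_K$ with $\tau(x)\le\varepsilon$, and rank one projections $e_1,\dots,e_K$ with sum $1$, such that
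\begin{itemize}
\item[\rm(a)] $|\{\max_k\psi_k*f>\lambda\}|\le24\|f\|_1/\lambda$ for all scalar $f\ge0$ and all $\lambda>0$;
\item[\rm(b)] $\int_\T\psi_k(s)\,u(s)^*x\,u(s)\,ds\ge(1-\varepsilon)e_k$ for every $k$.
\end{itemize}
\end{proposition}

We carry out the construction on $\T^K$ and then move it to $\T$. Fix an integer $L\ge2/\varepsilon$ and put $m=2L$. Choose $0<r<1$ and an integer $d$ with
\[
r^{4m}(1-1/d)^2\ge1-\varepsilon,
\]
and put $\kappa=1+r^{-2}>2$. The integer $K$ is chosen last. The index $k$ is read in $\Z_K=\Z/K\Z$.

\begin{lemma}\label{random}
Let $n=\lceil\log^2K\rceil$. For large $K$ there is $E\subset\Z_K$ with $K/(2L)\le|E|\le2K/L$ such that, for all nonnegative vectors $v,w$ indexed by $\Z_K$,
\[
\frac K{|E|}\sum_{k,\gamma}1_E(\gamma-k)v_kw_\gamma\le4\|v\|_1\|w\|_1+2Ln^4\big(\|v\|_\infty\|w\|_1+\|v\|_1\|w\|_\infty\big).
\]
Here the norms are taken with respect to counting measure.
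\end{lemma}

\pf Put each point in $E$ independently with probability $1/L$. Call $(k_1,\dots,k_n,\gamma_1,\dots,\gamma_n)\in\Z_K^{2n}$ generic if the $n^2$ differences $\gamma_b-k_a$ are distinct. By Hoeffding's inequality, the probability that some generic tuple has more than $2n^2/L$ of its differences in $E$ is at most $K^{2n}e^{-2n^2/L^2}$. This tends to $0$. So we can fix $E$ of the required size for which no such tuple exists.

By homogeneity assume that $v,w$ are probability vectors. Sample the $k_a$ from $v$ and the $\gamma_b$ from $w$, all independently. The event $\gamma_b-k_a=\gamma_{b'}-k_{a'}$ has probability at most $\|v\|_\infty$ if $a\ne a'$, and at most $\|w\|_\infty$ if $b\ne b'$. Hence
\[
\sum_{k,\gamma}1_E(\gamma-k)v_kw_\gamma=\mathbb E\,\frac1{n^2}\sum_{a,b}1_E(\gamma_b-k_a)\le\frac2L+n^4(\|v\|_\infty+\|w\|_\infty).
\]
Multiply by $K/|E|\le2L$. \eop

Let $h=(j/K)_{j=0}^{K-1}\in\T^K$, an element of order $K$. For functions on $\T^K$ put
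\[
V_kF(z)=\frac1{|E|}\sum_{\gamma\in E+k}F(z-\gamma h),\qquad VF(z)=\frac1K\sum_{\gamma\in\Z_K}F(z-\gamma h).
\]
Thus $V_kF\le2L\,VF$ for $F\ge0$. Let $P$ be the Poisson operator of parameter $r$ in every variable; it multiplies $e^{2\pi i\nu\cdot z}$ by $r^{\sum_j|\nu_j|}$. All these operators commute. Weissler \cite{W} proved that the Poisson operator of parameter $r$ on $\T$ is a contraction from $L^2$ to $L^{1+r^{-2}}$. By Minkowski's inequality this passes to products, so for every $K$
\begin{equation}\label{hyper}
\|PF\|_{L^\kappa(\T^K)}\le\|F\|_{L^2(\T^K)} .
\end{equation}

\begin{lemma}\label{L2}
Let $\eta=4Ln^4K^{1/\kappa-1/2}$. For $0\le G\in L^2(\T^K)$,
\[
\big\|\big(\max_kV_kP^2G-4VP^2G\big)_+\big\|_2\le\eta\|VG\|_2 .
\]
\end{lemma}

\pf Suppose that $F_k\ge0$, $k\in\Z_K$, are translates of one function. Then $K\|F_0\|_2^2\le\|\sum_kF_k\|_2^2$, so (\ref{hyper}) gives
\begin{equation}\label{flat}
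\|\max_kPF_k\|_2\le\Big(\sum_k\|PF_k\|_\kappa^\kappa\Big)^{1/\kappa}\le K^{1/\kappa-1/2}\Big\|\sum_kF_k\Big\|_2 .
\end{equation}
Let $g$ be the positive part in the statement. Let $(\theta_k(z))_k$ be the uniform probability on the set of $k$ which maximize $V_kP^2G(z)$. Since $V_kF(z)=V_0F(z-kh)$, the function $g$ is invariant under translation by $h$, and $\theta_k(z)=\theta_0(z-kh)$. Put
\[
v_k=P(g\theta_k),\qquad w_\gamma=K^{-1}PG(\cdot-\gamma h).
\]
Then $\sum_kv_k=Pg$ and $\sum_\gamma w_\gamma=PVG$. As $P$ is self-adjoint,
\[
\|g\|_2^2=\int\Big(\sum_kg\theta_k\,V_kP^2G-4g\,VP^2G\Big)
=\int\Big(\frac K{|E|}\sum_{k,\gamma}1_E(\gamma-k)v_kw_\gamma-4\,Pg\cdot PVG\Big).
\]
Apply Lemma \ref{random} at each point, then Cauchy--Schwarz and (\ref{flat}). We obtain
\[
\|g\|_2^2\le2Ln^4\big(\|\max_kv_k\|_2\|VG\|_2+\|g\|_2\|\max_\gamma w_\gamma\|_2\big)\le\eta\|g\|_2\|VG\|_2 .
\]
\eop

\noindent\textbf{Proof of Proposition \ref{key}}\ Since $\kappa>2$, we can fix $K$ so large that $4m\eta^2\le1$. Put $A=m^{-1}\sum_{j=1}^mP^{2j}$.

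\emph{Step 1: the scalar inequality on $\T^K$.} Let $0\le F\in L^1(\T^K)$, $\lambda>0$ and $H=m\lambda$. For $0\le j\le m$ define
\[
F_j=P^{2j}F,\qquad W_j=VF_j,\qquad G_j=F_j\min(1,H/W_j).
\]
As $W_j$ is $h$-invariant, $VG_j=\min(W_j,H)$. For $1\le j\le m$ put
\[
D_j=\min(W_j,H)-P^2\min(W_{j-1},H).
\]
We have $D_j\ge0$, because $P^2W_{j-1}=W_j$ and $P1=1$. The integrals of the $D_j$ telescope, so $\sum_j\|D_j\|_1\le\|F\|_1$.

The set $Z=\bigcup_{j=1}^m\{W_j>H\}$ has measure at most $\|F\|_1/\lambda$. Since $F_j-P^2G_{j-1}\ge0$, outside $Z$ we have
\[
V_k(F_j-P^2G_{j-1})\le2L\,V(F_j-P^2G_{j-1})=mD_j .
\]
Let $G=m^{-1}\sum_{j=0}^{m-1}G_j$, so that $VG\le H$ and $\|G\|_1\le\|F\|_1$. Let $g$ be the positive part in Lemma \ref{L2}. Averaging over $j$ gives
\[
\max_kV_kAF\le g+4VP^2G+\sum_jD_j\qquad\text{outside } Z .
\]
The last two terms have total integral at most $5\|F\|_1$. Also $\|g\|_2^2\le\eta^2H\|F\|_1\le\lambda\|F\|_1/4$. Chebyshev's inequality at height $\lambda/2$, applied to these two parts, yields
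\begin{equation}\label{weakK}
|\{\max_kV_kAF>\lambda\}|\le(1+10+1)\|F\|_1/\lambda .
\end{equation}
Let $\Phi$ be the product Fej\'er kernel, with Fourier coefficients $\prod_j(1-|\nu_j|/d)_+$, and put $\mu_k=V_kA\Phi$. These are strictly positive trigonometric polynomials of integral $1$ and of degree less than $d$ in each variable. By (\ref{weakK}), applied to $\Phi*F$, the operator $F\mapsto\max_k\mu_k*F$ has weak $(1,1)$ constant at most $12$.

\emph{Step 2: the matrices.} Let $U(z)$ be the diagonal matrix with entries $e^{2\pi iz_j}$. Let $e_k$ be the projection onto the vector $(e^{-2\pi ijk/K})_{j=0}^{K-1}$, and put $x=\sum_{s\in E}e_{-s}$. Then $\tau(x)\le2/L\le\varepsilon$. For $\gamma\in E+k$,
\[
U(\gamma h)^*x\,U(\gamma h)=\sum_{s\in E}e_{\gamma-s}\ge e_k .
\]
Hence $V_k(UxU^*)\ge Ue_kU^*$ at every point of $\T^K$.

The $(j,l)$ entry of $Ue_kU^*$ is a multiple of $e^{2\pi i(z_j-z_l)}$. Convolution with $A\Phi$ fixes the diagonal entries, which equal $1/K$. It multiplies all the others by the same number $\rho=(1-1/d)^2m^{-1}\sum_{j=1}^mr^{4j}\in[1-\varepsilon,1]$. Therefore
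\[
\mu_k*(UxU^*)\ge\rho\,Ue_kU^*+(1-\rho)/K .
\]
At $z=0$ this gives
\begin{equation}\label{matK}
\int_{\T^K}\mu_k(z)\,U(z)^*x\,U(z)\,dz\ge(1-\varepsilon)e_k .
\end{equation}

\emph{Step 3: passage to the circle.} Choose an integer $D>d$ so large that $\mu_k(z)\le2\mu_k(z')$ whenever all coordinates of $z-z'$ are within $2/D$ of $0$. Put
\[
\iota(t)=(t,Dt,\dots,D^{K-1}t),\qquad\psi_k=\mu_k\circ\iota,\qquad u=U\circ\iota .
\]
If $|\nu_j|\le d$ for all $j$ and $\sum_j\nu_jD^j=0$, then $\nu=0$. So composition with $\iota$ preserves the integral of any trigonometric polynomial of degree at most $d$ in each variable. Thus $\int\psi_k=1$, and (b) follows from (\ref{matK}).

Partition $\T^K$ into the $D^K$ standard boxes $B$ of side $1/D$. The set $\iota^{-1}(B)$ is obtained by prescribing the first $K$ digits of $t$ in base $D$, so it has measure $|B|$. Given $f\ge0$ on $\T$, let $F$ be equal on each $B$ to the mean of $f$ over $\iota^{-1}(B)$. Then $\|F\|_1=\|f\|_1$, and $\psi_k*f(t)\le2\,\mu_k*F(z)$ whenever $z$ and $\iota(t)$ lie in the same box. Now (a) follows from Step 1. \eop

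\begin{remark}\rm
Several ingredients have earlier sources. Placing the entries of a matrix on sums or differences of lacunary frequencies is a device from the theory of noncommutative $\Lambda(p)$-sets; see \cite{Ha}. The use of hypercontractivity to separate scalars from matrices is suggested by the Khot--Vishnoi game and its Bell inequality \cite{KV,BRSW}. The gain in weak $L^1$ from averaging over the noise parameter goes back to Talagrand \cite{Ta}. Lemma \ref{random} is an elementary form of the known extractor property of random Cayley graphs \cite{Mr}.
\end{remark}

From now on, $K_i,\psi_{i,k},u_i,x_i,e_{i,k}$ are the objects of Proposition \ref{key} for $\varepsilon=2^{-i}$, $i\ge1$. We realize $\R$ as the tracial tensor product $\bigotimes_i\mathbb M_{K_i}$. We also fix an arbitrary positive function $\omega$ with $\omega(t)\to\infty$ as $t\to\infty$.

\begin{theorem}\label{circle}
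There are probability densities $\varphi_n$ on $\T$, supported in $[0,\ell_n]$ with $\ell_n\to0$ and bounded by $\omega(1/\ell_n)/\ell_n$, with the following properties.
\begin{itemize}
\item[\rm(i)] For every scalar $f\in L^1(\T)$ we have $\varphi_n*f\to f$ a.e., and
\[
|\{\sup_n|\varphi_n*f|>\lambda\}|\le800\|f\|_1/\lambda\qquad(\lambda>0).
\]
\item[\rm(ii)] For every $\varepsilon>0$ there is a projection $f\in L^\infty(\T)\bar\otimes\R$ with $\tau(f)\le\varepsilon$ such that $(\varphi_n*f)$ sweeps out.
\end{itemize}
\end{theorem}

\pf Choose positive integers $n_1<n_2<\cdots$ such that, with $N_i=4\cdot2^{n_i}$, we have $\psi_{i,k}\le\omega(N_i)$ and
\begin{equation}\label{slow}
\psi_{i,k}(s)\le2\psi_{i,k}(t)\quad\text{whenever }|s-t|\le N_i2^{-n_{i+1}} .
\end{equation}
Let $(\varphi_n)$ list the functions $\varphi_{i,k}(s)=N_i\psi_{i,k}(N_is)1_{[0,1/N_i]}(s)$ in lexicographic order.

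(i) We use the two grids of \cite[Proposition 2.1]{Mei}. The points of $2^{-n_i}\Z$ and of $1/3+2^{-n_i}\Z$ are at least $2^{-n_i}/3$ apart. Hence $[t-1/N_i,t]$ lies in a single arc of length $2^{-n_i}$ from one of these grids. For either grid, let $I_i(t)$ be its arc of length $2^{-n_i}$ containing $t$. For $f\ge0$ put
\[
S_if(t)=\max_k\frac1{|I_i(t)|}\int_{I_i(t)}\psi_{i,k}(N_i(t-s))f(s)\,ds .
\]
Then $\varphi_{i,k}*f(t)\le4S_if(t)$ for one of the two grids. It suffices to show, for each grid, that $\sup_iS_i$ has weak $(1,1)$ constant at most $100$.

The map $s\mapsto N_is$ sends normalized Lebesgue measure on $I_i(t)$ to Haar measure on $\T$. So $S_i1=1$, and Proposition \ref{key}(a), applied on each arc, shows that $S_i$ has weak $(1,1)$ constant at most $24$. Let $f_i(t)$ be the mean of $f$ on $I_i(t)$. This is a martingale, and $S_if\le2S_if_{i+1}$ by (\ref{slow}).

Let $\sigma=\inf\{i:f_i>\lambda\}$ and $g_i=f_{i+1}1_{\{\sigma=i+1\}}$. Then $|\{\sigma<\infty\}|\le\|f\|_1/\lambda$ and $\sum_i\|g_i\|_1\le\|f\|_1$. If $\sigma(t)=\infty$, then $\sigma>i$ throughout $I_i(t)$, so $f_{i+1}\le\lambda+g_i$ there. Thus $S_if(t)\le2\lambda+2S_ig_i(t)$, and
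\[
|\{\sup_iS_if>4\lambda\}|\le|\{\sigma<\infty\}|+\sum_i|\{S_ig_i>\lambda\}|\le25\|f\|_1/\lambda .
\]
This proves the maximal inequality. Convergence holds for continuous $f$, and hence for all $f\in L^1$.

(ii) Let $f^{(i)}(t)=u_i(N_it)x_iu_i(N_it)^*$ and $f=\bigvee_{i\ge i_0}f^{(i)}$. For large $i_0$ we have $\tau(f)\le\varepsilon$. For $i\ge i_0$, Proposition \ref{key}(b) gives
\begin{equation}\label{lower}
\varphi_{i,k}*f(t)\ge\varphi_{i,k}*f^{(i)}(t)\ge(1-2^{-i})\,u_i(N_it)e_{i,k}u_i(N_it)^* .
\end{equation}
For fixed $i$ the projections on the right have sum $1$. Apply (\ref{sweep}) and let $i\to\infty$. \eop

\begin{corollary}\label{fail}
The scalar maximal operator of $(\varphi_n)$ is bounded on $L^p(\T)$ for $1<p\le\infty$. For no $p<\infty$ are these convolutions of weak type $(p,p)$ on matrix-valued functions with a constant independent of the size. Moreover, $\varphi_n*f$ fails to converge b.a.u.\ for some projection $f\in L^\infty(\T)\bar\otimes\R$.
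\end{corollary}

\pf The first assertion follows by interpolation, and the last from (ii) with $\varepsilon=1/100$. If $i\ge2$ and $\|q(\varphi_n*f^{(i)})q\|\le1/4$ for all $n$, then $\tau(q)\le1/3$ by (\ref{sweep}) and (\ref{lower}). But $\|f^{(i)}\|_p^p\le2^{-i}$. \eop

\begin{remark}\rm
Probability densities supported in $[0,\ell_n]$ and bounded by $C/\ell_n$ are dominated by the two dyadic martingales of \cite{Mei}. By \cite{Cu} they are of weak type $(1,1)$ on operator-valued functions. So $\omega$ cannot be taken bounded in Theorem \ref{circle}. For the same reason, the operators of that theorem are not dominated by a constant times a sum of conditional expectations from finitely many filtrations, one from each.
\end{remark}

Our second topic is ergodic averages. Here even an operator-valued maximal inequality leaves convergence undecided, because there is no obvious dense class on which it holds. The next theorem supplies convergence for all weights dominated by the usual means.

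Call a positive linear map $\alpha:\M\to\M$ a \emph{Dunford--Schwartz map} if $\alpha(1)\le1$ and $\tau\circ\alpha\le\tau$. Such a map extends to a contraction on each $L^p(\M)$ \cite{JX}. Yeadon's theorem \cite{Y} says that the means $N^{-1}\sum_{n=1}^N\alpha^n$ are of weak type $(1,1)$ with an absolute constant.

\begin{theorem}\label{positive}
Let $w_N:\Z\to\mathbb C$ be supported in $[1,N]$, with $|w_N|\le C/N$. Suppose that $\sum_nw_N(n)f\circ T^n$ converges a.e.\ for every invertible measure preserving map $T$ of a probability space and every bounded $f$. Then
\[
A_Nx=\sum_nw_N(n)\alpha^n(x)
\]
converges b.a.u.\ for every Dunford--Schwartz map $\alpha$ and every $x\in L^1(\M)$.
\end{theorem}

\pf By taking real and imaginary parts and rescaling, we may assume that $w_N$ is real, $C=1$ and $x=x^*$. We first prove the following claim.

\emph{If $x\in\M$ and $\varepsilon>0$, there is $N_0$ such that for every $N'>N_0$ some $a\in\M$ satisfies $\tau(a)<\varepsilon$ and $\pm(A_N-A_{N_0})x\le a$ for $N_0\le N\le N'$.}

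Suppose not. Then there are $N_1<N_2<\cdots$ such that, for each $i$, the finitely many elements
\[
y_v=\sum_nv(n)\alpha^n(x),\qquad v\in\mathcal W_i=\big(\pm(w_N-w_{N_i})\big)_{N_i\le N\le N_{i+1}},
\]
have no common upper bound of trace less than $\varepsilon$. The self-adjoint families which do have such a bound form an open convex set. Separate $(y_v)$ from it by a family of hermitian functionals $(\phi_v)$. The set is stable under subtracting positive elements, so $\phi_v\ge0$. The sum $\sum_v\phi_v$ is bounded above on $\{\tau(a)<\varepsilon\}$, so after normalization it equals $\tau$. Thus $\phi_v=\tau(g_v\,\cdot)$, where
\[
g_v\ge0,\qquad\sum_{v\in\mathcal W_i}g_v=1,\qquad\sum_{v\in\mathcal W_i}\tau(g_vy_v)\ge\varepsilon .
\]

By the Sz.-Nagy dilation theorem there is a unitary $U$ on a Hilbert space containing $L^2(\M)$ whose powers $U^n$, $n\ge0$, compress to $\alpha^n$. For $0\le g\in\M$ and $s\in\Z$, the number $\langle U^sg_v,g\rangle$ is $\tau(\alpha^s(g_v)g)$ or $\tau(g_v\alpha^{-s}(g))$, according to the sign of $s$. Hence
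\begin{equation}\label{pos}
\langle U^sg_v,g\rangle\ge0,\qquad\sum_{v\in\mathcal W_i}\langle U^sg_v,g\rangle\le\tau(g).
\end{equation}
Put $h_i=\sum_{v\in\mathcal W_i}\sum_nv(n)U^{-n}g_v$. Then $\langle x,h_i\rangle\ge\varepsilon$.

The vectors $h_i$ are bounded. Indeed, $h_i$ is a difference of two vectors of the form $\sum_v\pm\sum_nw_{N(v)}(n)U^{-n}g_v$. If $N(v)\le N(v')$, the correlation $\sum_nw_{N(v)}(n)w_{N(v')}(n+s)$ has modulus at most $1/N(v')$, and vanishes for $|s|\ge N(v')$. Expanding the square and using (\ref{pos}), we see that each of the two vectors has squared norm at most $2\sum_{v'}2\tau(g_{v'})=4$.

Let $S$ be the shift on $\Omega=[-1,1]^\Z$, given by $(S\beta)(n)=\beta(n+1)$, and define
\[
O_i(\beta)=\max_{v\in\mathcal W_i}\Big|\sum_nv(n)\beta(n)\Big| .
\]
This function is continuous and at most $2$ on $\Omega$. Using (\ref{pos}) again,
\begin{equation}\label{corr}
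|\langle h_i,h_j\rangle|\le\sum_{v'\in\mathcal W_j}\tau(g_{v'})\sum_{s\in\Z}O_i(S^sv').
\end{equation}
Let $\nu_N$ be the average of the point masses at $S^s(Nw_N)\in\Omega$, $0\le s<N$. Since $O_i(S^sw_N)$ vanishes unless $-N_{i+1}<s<N$,
\[
\sum_sO_i(S^sw_N)\le\int O_i\,d\nu_N+2N_{i+1}/N .
\]
To $v'=\pm(w_N-w_{N_j})$ attach the measure $(\nu_N+\nu_{N_j})/2$. Let $m_j$ be the convex combination of these measures with coefficients $\tau(g_{v'})$. Then $m_j$ and its image under $S$ differ by at most $2/N_j$ in norm, and (\ref{corr}) gives
\[
|\langle h_i,h_j\rangle|\le2\int O_i\,dm_j+4N_{i+1}/N_j .
\]
Along a subsequence, $h_j$ tends weakly to a vector $h$, and $m_j$ tends weakly to a shift invariant probability $m$. Thus $|\langle h_i,h\rangle|\le2\int O_i\,dm$ for every $i$. The hypothesis, applied to $(\Omega,m,S)$ and $f(\beta)=\beta(0)$, implies that $O_i\to0$ $m$-a.e. So $\langle h_i,h\rangle\to0$, and therefore $h=0$. This contradicts $\langle x,h\rangle\ge\varepsilon$ and proves the claim.

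Let $N'\to\infty$ in the claim, and take a weak$^*$ cluster point in $\M^*$ of the functionals $\tau(a\,\cdot)$. Passing to the normal part of a functional preserves order. We therefore obtain $a\in L^1(\M)$ with
\begin{equation}\label{tail}
\tau(a)\le\varepsilon,\qquad\pm(A_N-A_{N_0})x\le a\quad\text{for all }N\ge N_0 .
\end{equation}
Finally let $x\in L^1(\M)$. Write $x=x'+x''$, with both terms self-adjoint, $x'$ bounded and $\|x''\|_1\le\varepsilon^2$. Apply (\ref{tail}) to $x'$ with $\varepsilon^2$ in place of $\varepsilon$. Since $\pm A_Nx''\le N^{-1}\sum_{n=1}^N\alpha^n(|x''|)$, we can also apply Yeadon's theorem at height $\varepsilon$. Intersecting its projection with $1_{[0,\varepsilon]}(a)$ gives $q_\varepsilon$ with $\tau(1-q_\varepsilon)=O(\varepsilon)$ and, for $N\ge N_0$,
\[
\|q_\varepsilon(A_Nx-A_{N_0}x)q_\varepsilon\|\le3\varepsilon,\qquad\|A_Nx-A_{N_0}x\|_1\le3\varepsilon^2 .
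\]
So $A_Nx$ has a limit in $L^1$. It converges to this limit in operator norm after compression by $\bigwedge_{l\ge l_0}q_{2^{-l}}$, whose trace tends to $1$ as $l_0\to\infty$. \eop

Call a strictly increasing sequence $(a_n)$ of positive integers \emph{good in $L^p$} if $N^{-1}\sum_{n\le N}f\circ T^{a_n}$ converges a.e.\ for every measure preserving map $T$ of a probability space and every $f\in L^p$.

\begin{corollary}\label{dense}
If $(a_n)$ is good in $L^\infty$ and $a_n=O(n)$, then $N^{-1}\sum_{n\le N}\alpha^{a_n}(x)$ converges b.a.u.\ for every Dunford--Schwartz map $\alpha$ and every $x\in L^1(\M)$.
\end{corollary}

\pf For $N\ge a_1$ let $w_N$ be the uniform probability on the terms of the sequence in $[1,N]$, and apply Theorem \ref{positive}. \eop

No weaker growth bound suffices in this corollary.

\begin{theorem}\label{sequence}
There is a strictly increasing sequence $(a_n)$, with $a_n\le n\,\omega(n)$ for all large $n$, which has the following properties.
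\begin{itemize}
\item[\rm(i)] It is good in $L^p$ for every $p>1$, and the limit is the conditional expectation onto the invariant functions.
\item[\rm(ii)] There is a trace preserving automorphism $\alpha$ of $\R$ such that $N^{-1}\sum_{n\le N}\alpha^{a_n}(x)$ sweeps out for projections $x$ of arbitrarily small trace. In particular, these averages fail to converge b.a.u.\ for some projection $x$.
\end{itemize}
\end{theorem}

\pf \emph{Step 1: a weight.} We define numbers $0<b_n\le1$ by stages, and write $B(X)=\sum_{n\le X}b_n$. Choose $1=\delta_0\ge\delta_1\ge\cdots>0$ with $\delta_i\psi_{i,k}\le1$. Start with $Y_0=1$ and $b_1=1$.

Suppose $b_n$ is defined for $n\le Y_{i-1}$. Take an integer $Q_i\ge Y_{i-1}$ which exceeds the degrees of all $\psi_{i,k}$ and $\psi_{i,k}u_i^*x_iu_i$, and is so large that
\begin{equation}\label{slow2}
|\psi_{i,k}(s)-\psi_{i,k}(t)|\le2^{-i}\psi_{i,k}(t)\quad\text{whenever }|s-t|\le Y_{i-1}/Q_i .
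\end{equation}
Choose a multiple $X_{i,0}$ of $Q_i$ such that
\[
X_{i,0}\ge\max\big(2Q_i,\ e^{1/\delta_i},\ (iK_i)^2\big),\qquad\omega(t)\ge4/\delta_i\ \text{ for }t\ge\delta_iX_{i,0}/4 .
\]
Put $b_n=\delta_{i-1}$ on $(Y_{i-1},X_{i,0}]$. For $k=1,\dots,K_i$ in turn put
\[
b_n=\delta_i\psi_{i,k}(n/Q_i)\quad\text{on }(X_{i,k-1},X_{i,k}],
\]
where $X_{i,k}\ge2X_{i,k-1}$ is a multiple of $Q_i$ so large that $B(X_{i,k-1})\le2^{-i}B(X_{i,k})$. Set $Y_i=X_{i,K_i}$.

Call the intervals just used, together with $(0,1]$, the pieces. Each piece $J=(X',X'']$ has $X''\ge2X'$. The mean $\delta_J$ of $b$ on $J$ is one of the $\delta_i$, and does not increase from one piece to the next. Discarding at most one incomplete period, we get
\begin{equation}\label{mass}
B(X)\ge\delta_JX/2\quad(X\in J),\qquad\text{and hence}\qquad B(X)\ge\frac X{2\log X}\quad(X\ge3).
\end{equation}

\emph{Step 2: a maximal inequality on $\Z$.} Let $1<p<\infty$ and $0\le f\in\ell^p(\Z)$. Let $M$ be the centered Hardy--Littlewood operator on $\Z$. Define
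\begin{gather*}
\Psi_if(y)=\max_k\frac1{Q_i}\sum_{0\le n<Q_i}\psi_{i,k}(n/Q_i)f(y+n),\\
\mathcal S_if(y)=\max_k\max_{Q_i\le X\le Y_i}\frac1X\sum_{|n|\le X}\psi_{i,k}(n/Q_i)f(y+n).
\end{gather*}
By Proposition \ref{key}(a) and interpolation, the maximal operator of the kernels $\psi_{i,k}(-\,\cdot)$, $1\le k\le K_i$, is bounded on $L^p(\T)$ uniformly in $i$. Testing it on step functions and using (\ref{slow2}) gives a uniform bound for $\Psi_i$ on $\ell^p(\Z_{Q_i})$. On $[lQ_i,(l+1)Q_i)$, the function $\Psi_if$ is at most $\Psi_i$ applied to the $Q_i$-periodization of $f1_{[lQ_i,(l+2)Q_i)}$. Summing over $l$ gives a uniform bound on $\ell^p(\Z)$.

Splitting the sum in $\mathcal S_if(y)$ into periods bounds it by $5$ times the centered maximal function of $\Psi_if$ along $y+Q_i\Z$. Hence $\|\mathcal S_if\|_p\le C_p\|f\|_p$, with $C_p$ independent of $i$. Also $\mathcal S_i1\le4$.

Let $f_i(y)$ be the mean of $f$ on $[y,y+Y_{i-1})$, and put $f^*=3Mf+2\sup_i\mathcal S_if_i$. For $Q_i\le X\le Y_i$, (\ref{slow2}) gives
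\[
\sum_{n=1}^X\psi_{i,k}(n/Q_i)f(y+n)\le2X\,\mathcal S_if_i(y).
\]
So a piece $J=(X',X'']$ contributes at most $\delta_J\min(X,X'')f^*(y)$ to $\sum_{n\le X}b_nf(y+n)$. For complete pieces $\delta_JX''\le2\sum_{n\in J}b_n$, and for the last piece we use (\ref{mass}). Therefore
\begin{equation}\label{dom}
\sup_X\frac1{B(X)}\sum_{n\le X}b_nf(y+n)\le4f^*(y).
\end{equation}

Given $\lambda>0$, let $g_i$ be the restriction of $f_i$ to the set where $f_i>\lambda$ and $f_j\le\lambda$ for all $j>i$. The $g_i$ have disjoint supports and are at most $2Mf$. If $Mf(y)\le\lambda/5$, then $f_j\le\lambda$ on $[y-Y_i,y+Y_i]$ for every $j>i$. Thus $f_i\le\lambda+g_i$ on this interval, and $\mathcal S_if_i(y)\le4\lambda+\mathcal S_ig_i(y)$. It follows that
\[
|\{\sup_i\mathcal S_if_i>5\lambda\}|\le|\{Mf>\lambda/5\}|+\lambda^{-p}\sum_i\|\mathcal S_ig_i\|_p^p\le C_p'\lambda^{-p}\|f\|_p^p .
\]
So the maximal operator in (\ref{dom}) is of weak type $(p,p)$ on $\Z$.

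\emph{Step 3: convergence of the weighted averages.} By Calder\'on's transference principle \cite{Ca}, the same weak type inequality holds for $B(X)^{-1}\sum_{n\le X}b_nf\circ T^n$ in every measure preserving system. These averages fix the invariant functions. Only $O(\log X)$ pieces meet $[1,X]$, so (\ref{slow2}) and (\ref{mass}) give $\sum_{n<X}|b_{n+1}-b_n|=o(B(X))$. By summation by parts, the averages of $g-g\circ T$ tend to $0$ for bounded $g$. These two classes span a dense subspace of $L^p$. Hence, for every $f\in L^p$, the weighted averages converge a.e.\ to the conditional expectation of $f$ onto the invariant functions.

\emph{Step 4: the sequence.} Let $\xi_n\in\{0,1\}$ be independent with means $b_n$. Almost surely,
\begin{equation}\label{SZ}
\sup_{|z|=1}\Big|\sum_{n\le X}(\xi_n-b_n)z^n\Big|=O(\sqrt{X\log X}).
\end{equation}
This follows from Hoeffding's inequality at $X^2$ equally spaced points, the trivial bound for the derivative, and the Borel--Cantelli lemma. Fix such a realization, and let $(a_n)$ enumerate $\{n:\xi_n=1\}$. Its counting function $N(X)$ satisfies $N(X)/B(X)\to1$. Let $n$ be large, and let $a_n$ lie in a piece of mean $\delta_i$. Then $a_n>X_{i,0}$, and $n\ge\delta_ia_n/4$ by (\ref{mass}). The choice of $X_{i,0}$ gives $a_n\le n\,\omega(n)$.

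Put $R_Xf=B(X)^{-1}\sum_{n\le X}(\xi_n-b_n)f\circ T^n$. By (\ref{mass}), (\ref{SZ}) and von Neumann's inequality, $R_X$ has norm $O(X^{-1/3})$ on $L^2$. Its norm on $L^1$ is $O(\log X)$. So for $1<p\le2$ its norm on $L^p$ is $O(X^{-c})$, with $c=c(p)>0$. Let $X_j$ be the least integer with $B(X_j)\ge e^{\sqrt j}$. Then $X_j\ge e^{\sqrt j}$, so $\sum_j\|R_{X_j}f\|_p<\infty$ and $R_{X_j}f\to0$ a.e. By Step 3, the averages $B(X)^{-1}\sum_{n\le X}\xi_nf\circ T^n$ have the required limit along $(X_j)$. Since $B(X_{j+1})/B(X_j)\to1$, monotonicity of the sums gives the full limit for $f\ge0$. This proves (i).

For (ii), let $\alpha$ be the tensor product of the automorphisms $y\mapsto u_i(1/Q_i)^*y\,u_i(1/Q_i)$ of $\mathbb M_{K_i}$, and let $x=\bigvee_{i\ge i_0}x_i$. Then $\tau(x)\le2^{1-i_0}$. By the choice of $Q_i$, the mean of $\psi_{i,k}(n/Q_i)\alpha^n(x_i)$ over a period is exactly the integral in Proposition \ref{key}(b). Hence, for $X=X_{i,k}$,
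\[
\frac1{B(X)}\sum_{n\le X}b_n\alpha^n(x_i)\ge(1-2^{-i})^2e_{i,k}.
\]
By (\ref{SZ}), replacing $b_n$ by $\xi_n$ changes the left side by an element of $\mathbb M_{K_i}$ of $L^2$ norm $O(X^{-1/3})$. Its operator norm is $O(K_i^{1/2}X^{-1/3})$, which tends to $0$ because $X\ge(iK_i)^2$. Thus, with $N=N(X_{i,k})$,
\[
\frac1N\sum_{n\le N}\alpha^{a_n}(x)\ge e_{i,k}-o(1)\qquad(i\to\infty),
\]
uniformly in $k$. By (\ref{sweep}) the averages sweep out. \eop

\begin{remark}\rm
Noncommutative weighted ergodic theorems were known for particular classes of weights, such as bounded Besicovitch sequences \cite{CLS}. Theorem \ref{positive} assumes nothing about the weights beyond their size and the scalar conclusion. The idea of testing a weight against its own shifts comes from the proof of the return times theorem in \cite{BFKO}. Block constructions of good and bad sequences go back to Bellow \cite{Be}, and the random selection in Step 4 to Bourgain \cite{Bo}.
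\end{remark}

\begin{remark}\rm
Theorem \ref{circle} includes the scalar endpoint $p=1$, while Theorem \ref{sequence} does not. We do not know whether an increasing sequence satisfying Theorem \ref{sequence}(ii) can be good in $L^1$.
\end{remark}

\end{document}
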